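# A linear-algebra proof of the Etingof–Gelaki finiteness theorem, with an explicit bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof and Gelaki proved that if $(S^2V)^G=0$, then each twist equivalence class contains the Hopf algebra $A(G,V,u,B)^*$ for only finitely many $B$ modulo $\operatorname{Aut}(G,V)$. We give an elementary proof, with no cohomology and no algebraic geometry. It rests on one observation: twisting preserves the graph of $B$ in $V\oplus V^*$, up to a linear map normalizing $G$. The proof also gives the bound $2^r$, where $r$ is the number of distinct irreducible constituents of $V$.

## 1. Introduction

We work over $\mathbb C$, and all vector spaces are finite-dimensional. Let $G$ be a finite group and $V$ a representation of $G$. Let $u\in G$ be a central element with $u^2=1$ that acts on $V$ by $-1$. Each $B\in S^2V$ defines a triangular Hopf algebra $H_B=A(G,V,u,B)$ [AEG, EG], recalled in §2.

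Let $\operatorname{Aut}(G,V)$ be the group of pairs $(\phi,\eta)\in\operatorname{Aut}(G)\times GL(V)$ with $\eta g=\phi(g)\eta$ for all $g\in G$. It acts on $S^2V$ through $\eta\otimes\eta$.

**Theorem A.** *Suppose $(S^2V)^G=0$, and let $r$ be the number of isomorphism classes of irreducible constituents of $V$. For each $B\in S^2V$, the tensors $B'$ such that $H_{B'}^*$ is twist equivalent to $H_B^*$ lie in at most $2^r$ orbits of $\operatorname{Aut}(G,V)$.*

### Previous work

With "finitely many" in place of "at most $2^r$", this is the main theorem of Etingof and Gelaki [EG, Theorem 3.1]. They used it to disprove Masuoka's weakening [M] of Kaplansky's tenth conjecture. Their proof has four ingredients:

1. the Hochschild cohomology of $\mathbb C[G]\ltimes\Lambda V$, computed by Koszul duality;
2. the tangent spaces to the variety of Hopf 2-cocycles and to its gauge orbits;
3. an open-orbit argument from algebraic geometry;
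4. a separate classification of the $H_B$ up to isomorphism.

It also shows that certain gauge classes of cocycles are finite in number, which is not needed here, and it states no bound. Later papers such as [ABM, GM] quote the resulting counterexample. I know of no other proof.

### What is new

The proof below uses none of these four ingredients. It replaces the study of all cocycles by a calculation in one module of dimension $2\dim V+1$.

Regard $B$ as a symmetric map $V^*\to V$, and put
$$E=V\oplus V^*,\qquad \omega\big((v,\xi),(v',\xi')\big)=\xi(v')-\xi'(v),\qquad L_B=\{(B\xi,\xi):\xi\in V^*\}.$$
The symplectic form $\omega$ is $G$-invariant, and $L_B$ is Lagrangian. Let $\mathcal N$ be the group of those $T\in GL(E)$ for which there is $\phi\in\operatorname{Aut}(G)$ with $Tg=\phi(g)T$ for all $g\in G$.

**Theorem B.** *If $H_B^*$ and $H_{B'}^*$ are twist equivalent, then $TL_B=L_{B'}$ for some symplectic $T\in\mathcal N$. No assumption on $(S^2V)^G$ is needed.*

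Theorem A follows from this by Schur's lemma. The proof, the bound $2^r$, and Theorem B appear to be new. In §5 we also read off an explicit family of pairwise twist-inequivalent Hopf algebras of dimension 32.

The only external input beyond textbook algebra is the formal invariance of Yetter–Drinfeld modules under twisting, which holds for every finite-dimensional Hopf algebra and is stated in §2.

The idea of finding a symplectic space among extensions in the Drinfeld center appears in Bontea and Nikshych [BN], who used it for $G=\mathbb Z/2$ to compute a Brauer–Picard group. The square-root trick in §3 is classical; compare [Ga, Chapter XI].

## 2. Conventions

Both theorems are trivial for $V=0$. So assume $V\ne0$, which forces $u\neq1$.

**The Hopf algebras.** As an algebra, $H=H_B$ is $\mathbb C[G]\ltimes\Lambda V$. Thus $gvg^{-1}=g\cdot v$ and $vv'=-v'v$ for $g\in G$ and $v,v'\in V$.

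Fix a basis $(v_i)$ of $V$. For $B=\sum B_{ij}v_i\otimes v_j$, put $\widehat B=\sum B_{ij}\,v_iu\otimes v_j$. The coproduct of $H_B$ is $e^{-\widehat B}\Delta_0(\,\cdot\,)e^{\widehat B}$, where $\Delta_0(g)=g\otimes g$ and $\Delta_0(v)=v\otimes1+u\otimes v$. This is the definition in [AEG, EG], transported from the super tensor product by $x\otimes y\mapsto xu^{|y|}\otimes y$.

The elements $v\otimes 1$ and $u\otimes v$ all anticommute, and $\widehat B$ is quadratic in them. Hence, with $C=g\cdot B-B$,
$$\Delta(v)=v\otimes1+u\otimes v,\qquad
\Delta(g)=e^{\widehat C}(g\otimes g)=g\otimes g+\sum C_{ij}\,v_iug\otimes v_jg+\cdots.\tag{1}$$
The omitted terms lie in $V^2H\otimes V^2H$. In particular $\Delta(u)=u\otimes u$. Let $\pi:H\to\mathbb C[G]$ be the Hopf algebra projection that kills $V$.

**Twisting.** To say that $H_B^*$ and $H_{B'}^*$ are twist equivalent is to say that there is a Hopf algebra isomorphism $f:H_B^\sigma\to H_{B'}$ for some Hopf 2-cocycle $\sigma$. Here $H^\sigma$ is the coalgebra $H$ with the product
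$$a*b=\sum\sigma(a_1,b_1)\,a_2b_2\,\sigma^{-1}(a_3,b_3).$$
After rescaling, we may take $\sigma$ to be normalized.

**Yetter–Drinfeld modules.** A *YD module* over $H$ is a left module $M$ with a left coaction $\delta:M\to H\otimes M$ such that
$$\Delta(h)\,\delta(m)=\sum\delta(h_1m)\,(h_2\otimes1)\qquad(h\in H,\ m\in M).\tag{YD}$$
The elements $h$ satisfying (YD) for all $m$ form a subalgebra. So it suffices to check $h\in V$ and $h\in G$.

**Standard fact** [MO, §2.2]. *There is an isomorphism $F$ from the category of YD modules over $H$ to that over $H^\sigma$ which leaves vector spaces, coactions and morphisms unchanged. The map $m\otimes n\mapsto\sum\sigma(m_{-1},n_{-1})\,m_0\otimes n_0$ is an isomorphism $F(M)\otimes F(N)\to F(M\otimes N)$.*

The reason is that YD modules form the center of the tensor category of comodules, and twisting does not change that category.

For a YD module $M$ and $a\in\{0,1\}$, write
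$$M_a=\{m\in M:\delta(m)=u^a\otimes m\}.$$

## 3. The graph of $B$ is a twist invariant

The three lemmas of this section are direct calculations with (1).

**Lemma 1.** *Let $\gamma\in H_B$ be grouplike, and let $0\neq x\in\ker\pi$ satisfy $\Delta x=x\otimes1+\gamma\otimes x$. Then $\gamma=u$ and $x\in V$. Consequently, a coalgebra isomorphism $f:H_B\to H_{B'}$ with $f(1)=1$ satisfies $f(u)=u$.*

*Proof.* Write $x=\sum x_gg$ with $x_g\in\Lambda V$. Applying $\mathrm{id}\otimes\pi$ to $\Delta x$ gives $\sum x_gg\otimes g=x\otimes 1$, so $x\in\Lambda V$.

Let $y\in\Lambda^kV$ be the top component of $x$; here $k\ge1$. The terms of $\Delta x$ with second factor in $\Lambda^kV$ give $u^k\otimes y=\gamma\otimes y$, so $\gamma=u^k$. The component of $\Delta x$ of bidegree $(k-1,1)$ is $\pm\sum(\partial_iy)u\otimes v_i\neq0$, where $\partial_i$ is contraction with the $i$-th dual basis vector. Since $\Delta x=x\otimes 1+u^k\otimes x$, this forces $k=1$.

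For the last claim, put $\gamma=f(u)$ and take $0\ne v\in V$. The element $\pi f(v)$ is skew-primitive in a group algebra, so it equals $c(1-\pi(\gamma))$ for some scalar $c$. Apply the first claim to $x=f(v-c(1-u))$. ∎

**Lemma 2.** *The YD modules $W$ with $W=W_a$ are exactly the $G$-modules on which $u$ acts by $(-1)^a$, with $V$ acting by zero.*

*Proof.* For $h=v$, condition (YD) reads
$$vu^a\otimes w+u^{a+1}\otimes vw=u^a\otimes vw+u^av\otimes uw.$$
This holds for all $v,w$ exactly when $vw=0$ and $uw=(-1)^aw$. In that case both sides of (YD) for $h=g$ equal $gu^a\otimes gw$. ∎

Splitting into eigenspaces of $u$, we now regard every $G$-module as a YD module over every $H_B$. By (1), this is compatible with tensor products. Let $\mathbb Ce$ be the trivial module.

**Lemma 3.** *Let $W$ be a $G$-module on which $u$ acts by $-1$. For a $G$-map $t=(\alpha,\beta):W\to V\oplus V^*$, put $p=\alpha-B\beta$. The given $G$-action and the formulas*
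$$vw=\tfrac12\langle\beta(w),v\rangle\,e,\qquad\delta(w)=u\otimes w+p(w)\otimes e\qquad(v\in V,\ w\in W)\tag{2}$$
*define a YD module $M_B(t)=\mathbb Ce\oplus W$ over $H_B$, with $M_B(t)_1=t^{-1}(L_B)$. Every extension $0\to\mathbb Ce\to M\to W\to0$ of YD modules is equivalent to one of these.*

*Proof.* Given an extension $M$, identify $W$ with the $(-1)$-eigenspace of $u$ in $M$, which is $G$-stable. Then (2) holds for some $G$-map $\beta:W\to V^*$ and some linear map $p:W\to H$.

Coassociativity gives $\Delta p(w)=p(w)\otimes1+u\otimes p(w)$. Condition (YD) for $h=u$ gives $up(w)=-p(w)u$, so $\pi p(w)=0$. By Lemma 1, $p(w)\in V$.

Conversely, for any $G$-map $\beta:W\to V^*$ and any linear map $p:W\to V$, the formulas (2) define a module and a comodule. We determine when (YD) holds. It is trivial for $m=e$. For $m=w$ and $h=v$ it reads
$$vu\otimes w+vp(w)\otimes e+1\otimes vw=1\otimes vw-uv\otimes w-p(w)v\otimes e,$$
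which is always true.

For $m=w$ and $h=g$, the terms omitted in (1) contribute nothing, because $V^2M=0$. The two sides of (YD) are
$$gu\otimes gw+\big(g\cdot p(w)+\tfrac12C\beta(gw)\big)g\otimes e
\quad\text{and}\quad
gu\otimes gw+\big(p(gw)-\tfrac12C\beta(gw)\big)g\otimes e.$$
They agree exactly when
$$p(gw)-g\cdot p(w)=C\beta(gw)=g\cdot\big(B\beta(w)\big)-B\beta(gw).$$
This says that $\alpha=p+B\beta$ is a $G$-map.

Finally, for $m=w+ce$ we have $\delta(m)-u\otimes m=\big(p(w)+c(1-u)\big)\otimes e$. Hence $M_1=\ker p=t^{-1}(L_B)$. ∎

### Proof of Theorem B

Let $f:H_B^\sigma\to H_{B'}$ be an isomorphism, and use it to regard $F$ as taking values in YD modules over $H_{B'}$. By Lemma 1, $f(u)=u$. So $F$ preserves the subspaces $M_0$ and $M_1$ of every YD module $M$.

**Step 1: $F$ acts on $G$-modules by an automorphism of $G$.** By Lemma 2, $F$ and $F^{-1}$ send $G$-modules to $G$-modules. The action of $g$ on $F(W)$ is natural in $W$, so it is the action on $W$ of a fixed unit $\phi(g)\in\mathbb C[G]$.

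On $W_a\otimes W'_b$ the tensor structure of $F$ is the nonzero scalar $\sigma(u^a,u^b)$. Hence the actions on $F(W\otimes W')$ and $F(W)\otimes F(W')$ coincide. So $\phi(g)$ is grouplike in $\mathbb C[G]$, that is, $\phi(g)\in G$. Thus $F(W)=\phi^*W$ for a homomorphism $\phi:G\to G$, and $F^{-1}$ provides the inverse of $\phi$.

**Step 2: construction of $T$.** Let $M=M_B(\mathrm{id}_E)$. Then $F(M)$ is an extension of $\phi^*E$ by $\mathbb Ce$. By Lemma 3 it is equivalent to $M_{B'}(T)$ for a $G$-map $T:\phi^*E\to E$. The subspaces $M_1$ and $F(M)_1$ are equal, and taking their images in the quotient $E$ gives
$$L_B=T^{-1}(L_{B'}).$$

By (2), $\ker T$ is a YD submodule of $M_{B'}(T)$ with coaction $w\mapsto u\otimes w$. Under $F^{-1}$ it corresponds to a YD submodule of $M$ contained in $M_1=L_B$. By Lemma 2, $V$ kills this submodule. But by (2), $V$ kills $(B\xi,\xi)\in M$ only if $\xi=0$. Hence $\ker T=0$. So $T\in\mathcal N$ and $TL_B=L_{B'}$.

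**Step 3: making $T$ symplectic.** Let $\dagger$ denote the adjoint with respect to $\omega$, and put $S=T^\dagger T$. Then $S^\dagger=S$ and $\omega(Sx,y)=\omega(Tx,Ty)$. This form is $G$-invariant, so $S$ commutes with $G$. It vanishes on $L_B\times L_B$, so $SL_B\subseteq L_B^\perp=L_B$.

Every invertible complex matrix has a square root that is a polynomial in it, by Hermite interpolation of $\sqrt z$ at the eigenvalues. Let $R$ be such a square root of $S$. Then $R$ is self-adjoint, commutes with $G$, and preserves $L_B$. So $TR^{-1}$ lies in $\mathcal N$ and maps $L_B$ to $L_{B'}$. It is symplectic because $R^{-1}T^\dagger TR^{-1}=1$. ∎

## 4. Proof of Theorem A

Let $\mathfrak g$ be the space of $G$-endomorphisms $X$ of $E$ with $X^\dagger=-X$. With respect to $E=V\oplus V^*$, the off-diagonal blocks of such an $X$ lie in $(S^2V)^G$ and in its dual $(S^2V^*)^G$. Both spaces vanish, so
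$$\mathfrak g=\{\operatorname{diag}(a,-a^t):a\in\operatorname{End}_G(V)\}.$$
In particular, $s=\operatorname{diag}(1,-1)$ lies in $\mathfrak g$ and commutes with all of $\mathfrak g$.

Conjugation by a symplectic $T\in\mathcal N$ preserves $\mathfrak g$. Hence $T^{-1}sT=\operatorname{diag}(a,-a^t)$, where $a$ is central in $\operatorname{End}_G(V)$ and $a^2=1$. By Schur's lemma, $a$ is $\pm1$ on each isotypic component of $V$. So $T^{-1}sT$ takes at most $2^r$ values.

For each $B'$ with $H_{B'}^*$ twist equivalent to $H_B^*$, choose $T$ as in Theorem B. Suppose that the maps $T_1,T_2$ chosen for $B_1,B_2$ satisfy $T_1^{-1}sT_1=T_2^{-1}sT_2$. Then $T_2T_1^{-1}$ is a symplectic element of $\mathcal N$ that commutes with $s$. Therefore
$$T_2T_1^{-1}=\operatorname{diag}\big(\eta,(\eta^t)^{-1}\big)\quad\text{for some }(\phi,\eta)\in\operatorname{Aut}(G,V).$$
This map sends $L_{B_1}$ to $L_{B_2}$, which means $B_2=\eta B_1\eta^t=(\eta\otimes\eta)(B_1)$.

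So the value of $T^{-1}sT$ determines the orbit of $B'$, and there are at most $2^r$ orbits. ∎

## 5. An explicit family in dimension 32

Take the first example of [EG, §4]. Here $G=\mathbb Z/8$, $u$ is the element of order 2, and $V=\chi\oplus\chi^3$ for a faithful character $\chi$. In a basis of eigenvectors, put
$$B_\lambda=\begin{pmatrix}\lambda&1\\1&1\end{pmatrix}\qquad(\lambda\in\mathbb C).$$

**Corollary.** *The 32-dimensional Hopf algebras $H_{B_\lambda}^*$ are pairwise twist inequivalent.*

*Proof.* Let $T$ be given by Theorem B for $B=B_\lambda$ and $B'=B_\mu$. It permutes the four lines of $E=(\chi\oplus\chi^3)\oplus(\chi^7\oplus\chi^5)$, multiplying the exponents by a unit modulo 8. Since $\{1,3\}$ is a subgroup of index 2 in $(\mathbb Z/8)^\times$, the map $T$ either preserves both $V$ and $V^*$ or exchanges them.

In the first case, $B'=\eta B\eta^t$ for a monomial matrix $\eta$. In the second case, $T(v,\xi)=(\eta\xi,-(\eta^t)^{-1}v)$ with $\eta$ monomial, so $B$ is invertible and $B'=-\eta B^{-1}\eta^t$. Both operations preserve $B_{11}B_{22}/B_{12}^2$. Hence $\lambda=\mu$. ∎

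## References

[ABM] A. Ardizzoni, M. Beattie, C. Menini, *Cocycle deformations for Hopf algebras with a coalgebra projection*, arXiv:0906.0239.

[AEG] N. Andruskiewitsch, P. Etingof, S. Gelaki, *Triangular Hopf algebras with the Chevalley property*, Michigan Math. J. 49 (2001), 277–298.

[BN] C.-G. Bontea, D. Nikshych, *On the Brauer–Picard group of a finite symmetric tensor category*, J. Algebra 440 (2015); arXiv:1408.6445.

[EG] P. Etingof, S. Gelaki, *On families of triangular Hopf algebras*, Int. Math. Res. Not. 2002, no. 14, 757–768; arXiv:math/0110043.

[Ga] F. R. Gantmacher, *The Theory of Matrices*, Vol. 2, Chelsea, 1959.

[GM] L. Grunenfelder, M. Mastnak, *Pointed Hopf algebras as cocycle deformations*, arXiv:1010.4976.

[M] A. Masuoka, *Defending the negated Kaplansky conjecture*, Proc. Amer. Math. Soc. 129 (2001), 3185–3192.

[MO] S. Majid, R. Oeckl, *Twisting of quantum differentials and the Planck scale Hopf algebra*, Comm. Math. Phys. 205 (1999), 617–655; arXiv:math/9811054.
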